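\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{sectsty}
\sectionfont{\centering}
\subsectionfont{\centering}
\usepackage[hidelinks]{hyperref}

\newcommand\M{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\T{\mathcal{T}}
\newcommand\RR{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\sP{\mathsf{P}}
\newcommand\sC{\mathsf{C}}
\newcommand\sT{\mathsf{T}}
\newcommand\sW{\mathsf{W}}
\newcommand\sS{\mathsf{S}}
\newcommand\sff{\mathsf{f}}
\newcommand\Ups{\Upsilon}
\newcommand\eps{\varepsilon}
\newcommand\h{\widehat}
\newcommand\half{\tfrac12}
\newcommand\lL{\mathrm{L}}
\newcommand\ip[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Tractors from conformal Cartan geometry:\\ the dressing field as a moving frame}
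\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attard and Fran\c{c}ois obtained the standard tractor bundle and its connection from
conformal Cartan geometry by two dressing operations, and showed that the resulting fields
transform under Weyl rescalings through a cocycle. We give a short proof of their theorem,
for an arbitrary conformal Cartan connection and with the BRST part included. It rests on
one remark: the columns of the dressing field are the null section $X$ singled out by the
gauge, its covariant derivatives, and the null section that these determine. Conformal boosts
and Lorentz transformations fix $X$, so they are erased. A Weyl rescaling multiplies $X$ by a
function, and the cocycle comes from the Leibniz rule.
\end{abstract}

\tableofcontents

\section{Introduction}

Conformal geometry has had two invariant calculi since the 1920s. Cartan's \cite{Cartan} is
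now phrased in terms of a principal bundle with a Cartan connection. Thomas's \cite{Thomas}
was recast by Bailey, Eastwood and Gover \cite{BEG} in terms of a vector bundle with a linear
connection, the \emph{standard tractor bundle}. This bundle is commonly built bottom-up: one
prolongs the Almost Einstein equation, then checks conformal covariance from the Weyl
transformations of the Christoffel symbols and of the Schouten tensor.

Attard and Fran\c{c}ois \cite{AF} took the opposite, top-down, route. Starting from any
conformal Cartan connection, they erase the boost and Lorentz gauge symmetries with two
\emph{dressing fields}. What remains are tractors and a generalized tractor connection, on
which the Weyl group acts through a cocycle instead of a representation. Their proof first
develops a general theory of dressing fields and residual symmetries. It then computes the
gauge transformations of the Cartan connection block by block, and deduces those of each
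dressing field under each of three subgroups. Compatibility conditions, invariance of the
tractor metric and the ghosts are handled by further calculations. The construction has since
been reviewed \cite{AFLM}, redone with second order frames \cite{LM}, and developed into a
theory of twisted gauge fields \cite{Francois,LMU}.

Other ways of relating the two calculi are known. \v{C}ap and Gover \cite{CG1,CG2}
characterize the normal tractor connection and use the uniqueness of the normal Cartan
connection. \v{C}ap and Slov\'ak \cite{CS} obtain splittings and transformation laws from the
theory of Weyl structures and bundles of scales. Burstall and Calderbank \cite{BC} treat
non-normal connections as well, using Weyl structures and Lie algebra homology.

\medskip
The proof given here needs none of these theories. The dressing field is a change of frame in
the vector bundle $E$ associated to the Cartan bundle, and the new frame is $(X,DX,Y)$, where
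$X$ is the first vector of the old frame and $Y$ is determined by $X$. The whole gauge group
therefore acts on the twice dressed fields through the single operation $X\mapsto zX$. Boost
and Lorentz invariance, the cocycles and the ghosts all follow from one application of the
Leibniz rule, and the invariance of the metric needs no verification. We never compute the
gauge transform of the Cartan connection, and the Weyl laws of the Christoffel symbols and of
the Schouten tensor are consequences, not inputs.

The frame itself is classical and belongs to Cartan's method of moving frames. The metric is
recovered from the derivative of a null section in \cite[\S2.2]{CG2}, splittings of $E$ are
identified with Weyl structures in \cite{BC}, and adapted frames are used in gauge theoretic
form in \cite{GW,HS}. The trace computation of section \ref{normal} is the usual one, and the
correspondence between dressing fields and sections of a principal bundle is discussed in
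\cite{LMU}. Our contribution is to recognize the dressing field of \cite{AF} as this frame,
and to derive their whole theorem from that fact.

\medskip
The paper is organized as follows. Section \ref{setting} fixes the notation and states the
theorem. Section \ref{reduction} identifies the dressed frames and finds the residual
symmetry. Section \ref{tractors} reads off the tractor connection and gives the BRST
treatment. We close with a few comments in section \ref{conclusion}.

\section{The geometry of conformal gauge fields}\label{setting}

\subsection{The Cartan bundle and its associated vector bundle}

Let $\M$ be an $n$-manifold and $\eta$ a flat metric of any signature on $\RR^n$. A
superscript $t$ denotes $\eta$-transposition. Put
\[
\Sigma=\begin{pmatrix}0&0&-1\\0&\eta&0\\-1&0&0\end{pmatrix},\quad
Z=\begin{pmatrix}z&0&0\\0&\one&0\\0&0&z^{-1}\end{pmatrix},\quad
\sS=\begin{pmatrix}1&0&0\\0&S&0\\0&0&1\end{pmatrix},\quad
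k(r)=\begin{pmatrix}1&r&\half rr^t\\0&\one&r^t\\0&0&1\end{pmatrix},
\]
with $z>0$, $S\in SO(\eta)$ and $r\in\RR^{n*}$. The last three matrices are the Weyl
rescalings, Lorentz transformations and conformal boosts. Their products $\gamma=Z\sS k(r)$
form a group $H$ preserving $\Sigma$. A \emph{conformal Cartan geometry} is a principal
$H$-bundle $\cP\to\M$ with an $\mathfrak{so}(\Sigma)$-valued Cartan connection. In a local
section of $\cP$ over a coordinate patch, the connection and its curvature read
\[
\varpi=\begin{pmatrix}a&P&0\\ \theta&A&P^t\\0&\theta^t&-a\end{pmatrix},\qquad
\bar\Omega=d\varpi+\varpi^2=\begin{pmatrix}f&*&0\\ \Theta&W&*\\0&\Theta^t&-f\end{pmatrix},
\]
where $\theta^i={e^i}_\mu dx^\mu$ is a coframe. We write $e$ for the matrix $({e^i}_\mu)$,
$(e_i)$ for the vector fields dual to $\theta$, and $g=\eta(\theta,\theta)$. The symbols
$\sharp$ and $\flat$ raise and lower indices with $g$. The connection is \emph{normal} if
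$\Theta=0$ and ${W^i}_{jik}=0$.

The bundle $E=\cP\times_H\RR^{n+2}$ has a metric $\ip{\,,}$ induced by $\Sigma$, and a metric
connection $D$ induced by the Cartan connection. A local section of $\cP$ gives a frame
$b=(b_0,b_1,\dots,b_n,b_\infty)$ of $E$, with Gram matrix $\Sigma$ and $Db=b\varpi$. A section
of $E$ is then $\phi=b\varphi$, and $D\phi=b\,D\varphi$ with $D\varphi=d\varphi+\varpi\varphi$.

Let $\chi$ stand for the list $(\varpi,\bar\Omega,\varphi,D\varphi)$. It represents
$(D,D^2,\phi,D\phi)$ in the frame $b$. For any invertible matrix-valued function $m$, the same
objects are represented in the frame $bm$ by
\begin{equation}\label{change}
\chi^m:=\big(m^{-1}\varpi m+m^{-1}dm,\ \ m^{-1}\bar\Omega m,\ \ m^{-1}\varphi,\ \ m^{-1}D\varphi\big).
\end{equation}
A \emph{gauge transformation} is the case of an $H$-valued function $\gamma=Z\sS k(r)$. A hat
marks any quantity recomputed from $\h b=b\gamma$ and $\h\chi=\chi^\gamma$. We set
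$\Ups=z^{-1}dz$ and $\Ups^2=\Ups(\Ups^\sharp)$.

\subsection{The bottom-up tractor bundle}

We recall the objects to be recovered \cite{BEG}, in the sign conventions of \cite{AF}. For
each metric $g$ in a conformal class, a section of the tractor bundle $\T$ is given by a
triple $(\sigma,\kappa,\tau)$ made of a function, a $1$-form and a function. The triple for
$z^2g$ is
\begin{equation}\label{tractorlaw}
\big(z\sigma,\ \ z(\kappa+\sigma\Ups),\ \ z^{-1}(\tau-\kappa(\Ups^\sharp)-\half\Ups^2\sigma)\big).
\end{equation}
The tractor metric is the quadratic form $2\sigma\tau+\kappa(\kappa^\sharp)$. For $n\geq3$ the
tractor connection is
\begin{equation}\label{tractorconn}
\nabla^\T_\mu(\sigma,\kappa_\nu,\tau)=\big(\partial_\mu\sigma-\kappa_\mu,\ \
\nabla_\mu\kappa_\nu-\sP_{\mu\nu}\sigma+g_{\mu\nu}\tau,\ \
\partial_\mu\tau+\sP_{\mu\nu}\kappa^\nu\big),
\end{equation}
where $\nabla$ is the Levi-Civita connection and $\sP$ is the Schouten tensor,
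\begin{equation}\label{schouten}
\sP=-\tfrac1{n-2}\Big(\mathrm{Ric}-\tfrac{\mathrm{Scal}}{2(n-1)}\,g\Big).
\end{equation}
We use these formulas only as definitions.

\subsection{Composite fields and the main theorem}

The dressing fields and the composite fields of \cite{AF} are
\[
u_1=k(q)\ \text{ with }\ q_i=a(e_i),\qquad u=u_1\diag(1,e,1),\qquad
\chi_1=\chi^{u_1},\qquad \chi_\lL=\chi^{u}.
\]
Their residual symmetry involves the matrices
\[
C(z)=\begin{pmatrix}z&\Ups_j&\half z^{-1}\Ups^2\\0&\one&z^{-1}\Ups^i\\0&0&z^{-1}\end{pmatrix},
\qquad
\bar C(z)=\begin{pmatrix}z&z\Ups_\nu&\half z^{-1}\Ups^2\\0&z\one&z^{-1}\Ups^\mu\\0&0&z^{-1}\end{pmatrix},
\]
where Latin indices refer to $(e_i)$ and Greek ones to $(\partial_\mu)$. Their block diagonal
parts are $Z$ and $\bar Z=\diag(z,z\one,z^{-1})$.

At the infinitesimal level the gauge parameter is replaced by a ghost $v$, with Weyl part
$\eps$, Lorentz part $\varsigma$ and boost part $\iota$. The BRST differential $s$ satisfies
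$s^2=sd+ds=0$, acts on functions of the fields as the infinitesimal gauge transformation with
parameter $v$, and obeys
\begin{equation}\label{brst}
s\varpi=-dv-[\varpi,v],\qquad s\bar\Omega=[\bar\Omega,v],\qquad s\varphi=-v\varphi,\qquad sv=-v^2,
\end{equation}
with graded brackets. The results of \cite[\S\S4.2--4.3]{AF} can be gathered as follows.

\begin{thm}[Attard--Fran\c{c}ois]\label{main}
For any conformal Cartan geometry the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Under a gauge transformation $\gamma=Z\sS k(r)$,
\begin{equation}\label{master}
\h u_1=\gamma^{-1}u_1\,C(z)\sS,\qquad \h u=\gamma^{-1}u\,\bar C(z),\qquad
\h\chi_1=(\chi_1)^{C(z)\sS},\qquad \h\chi_\lL=(\chi_\lL)^{\bar C(z)}.
\end{equation}
So the $\chi_1$ are boost invariant and are ordinary Lorentz gauge fields, while the
$\chi_\lL$ are boost and Lorentz invariant. On both, Weyl rescalings act through cocycles:
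\begin{equation}\label{cocycle}
C(zz')=C(z')\,Z'^{-1}C(z)Z',\qquad \bar C(zz')=\bar C(z')\,\bar Z'^{-1}\bar C(z)\bar Z'.
\end{equation}

\item There are a $g$-metric connection $\nabla$ on $T\M$, a $2$-tensor $\sP$, and, for each
$\phi$, a vector field $\ell$ and functions $\rho,\sigma$, such that the composite connection,
curvature and section are
\begin{equation}\label{shape}
\begin{pmatrix}0&\sP&0\\ \vartheta&\Gamma&\sP^\sharp\\0&\vartheta^\flat&0\end{pmatrix},\qquad
\begin{pmatrix}\sff&\sC&0\\ \sT&\sW&\sC^\sharp\\0&\sT^\flat&-\sff\end{pmatrix},\qquad
\begin{pmatrix}\rho\\ \ell\\ \sigma\end{pmatrix}.
\end{equation}
Components are taken in the frame $(e_i)$ for $\chi_1$ and in the frame $(\partial_\mu)$ for
$\chi_\lL$. Here $\vartheta$ is the dual coframe, $\Gamma$ is the matrix of $\nabla$, and
$\sP$ is viewed as a row of $1$-forms in its first argument. The form
$g(\ell,\ell')-\rho\sigma'-\sigma\rho'$ is gauge invariant and is preserved by the composite
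covariant derivative. Moreover $\h g=z^2g$ and, for vector fields $\xi,\zeta$,
\begin{align}
(\h\rho,\h\ell,\h\sigma)&=\big(z^{-1}(\rho-\Ups(\ell)+\half\Ups^2\sigma),\ \
z^{-1}(\ell-\sigma\Ups^\sharp),\ \ z\sigma\big),\label{lawphi}\\
\h\nabla_\xi\zeta&=\nabla_\xi\zeta+\Ups(\xi)\zeta+\Ups(\zeta)\xi-g(\xi,\zeta)\Ups^\sharp,
\qquad \h\sP=\sP+\nabla\Ups-\Ups\otimes\Ups+\half\Ups^2g,\label{lawconn}\\
\h\sT&=\sT,\qquad \h\sff=\sff-\Ups(\sT),\qquad
\h\sW\zeta=\sW\zeta+\Ups(\zeta)\sT-g(\sT,\zeta)\Ups^\sharp,\label{lawcurv}\\
\h\sC(\zeta)&=\sC(\zeta)-\Ups(\sW\zeta)+\Ups(\zeta)\big(\sff-\Ups(\sT)\big)
+\half\Ups^2g(\sT,\zeta).\label{lawcotton}
\end{align}

\item The map $\phi\mapsto(\sigma,-\ell^\flat,-\rho)$ is a global isometry $E\to\T$. It takes
$D$ to the operator \eqref{tractorconn} formed with the $\nabla$ and $\sP$ of \textup{(ii)}.
If $n\geq3$ and $\varpi$ is normal, then $\nabla$ is the Levi-Civita connection and $\sP$ is
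the Schouten tensor, so $D$ is the tractor connection. In that case $\sT=0$, $\sff=0$, and
$\sW$, $\sC$ are the Weyl and Cotton tensors.

\item The fields $\chi_1$ and $\chi_\lL$ satisfy \eqref{brst} with the respective ghosts
\begin{align*}
u_1^{-1}vu_1+u_1^{-1}su_1&=\begin{pmatrix}\eps&\partial_j\eps&0\\0&\varsigma&\partial^i\eps\\0&0&-\eps\end{pmatrix},&
u^{-1}vu+u^{-1}su&=\begin{pmatrix}\eps&\partial_\nu\eps&0\\0&\eps\one&\partial^\mu\eps\\0&0&-\eps\end{pmatrix}.
\end{align*}
\end{enumerate}
\end{thm}

\section{Reduction of gauge symmetries: the frame of a scale}\label{reduction}

\subsection{The dressing fields as frames}

The group $H$ preserves the ray through the first basis vector of $\RR^{n+2}$. The rays
$\RR_{>0}\,b_0$ therefore form a bundle over $\M$, whose sections we call \emph{scales}.
Locally every scale is the first vector of some frame $b$. For a scale $X$ and a tangent
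vector $\xi$ we write $X_\xi:=D_\xi X$.

\begin{prop}\label{frame}
Let $X=b_0$. Then
\begin{equation}\label{frames}
bu_1=(X,X_{e_1},\dots,X_{e_n},Y),\qquad bu=(X,X_{\partial_1},\dots,X_{\partial_n},Y),
\end{equation}
where $Y$ is the only section of $E$ such that
\begin{equation}\label{defY}
\ip{Y,Y}=0,\qquad \ip{Y,X}=-1,\qquad \ip{Y,X_\xi}=0\ \text{ for all }\xi .
\end{equation}
Furthermore $\ip{X,X}=\ip{X,X_\xi}=0$ and $\ip{X_\xi,X_\zeta}=g(\xi,\zeta)$. In particular,
$g$ and $Y$ depend on $b$ only through $X$.
\end{prop}

\begin{proof}
The first column of $Db=b\varpi$ reads $DX=aX+\theta^ib_i$. Hence $X_{e_i}=q_iX+b_i$, so the
first $n+1$ vectors of $bu_1$ are as stated. Call the last one $Y$. Since $u_1$ is $H$-valued,
$bu_1$ has Gram matrix $\Sigma$, which gives all the inner products. Any solution of
\eqref{defY} has the form $\alpha X+\beta Y$ by the third condition, and the other two force
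$\beta=1$, $\alpha=0$. Finally, the factor $\diag(1,e,1)$ replaces the $X_{e_i}$ by
${e^i}_\mu X_{e_i}=X_{\partial_\mu}$.
\end{proof}

\subsection{Residual gauge symmetry}

\begin{prop}\label{rescale}
Under $\gamma=Z\sS k(r)$ one has $\h g=z^2g$, $\ \h e_j=z^{-1}e_i{S^i}_j$, and
\begin{equation}\label{leibniz}
\h X=zX,\qquad \h X_\xi=z\big(X_\xi+\Ups(\xi)X\big),\qquad
\h Y=z^{-1}\big(Y+X_{\Ups^\sharp}+\half\Ups^2X\big).
\end{equation}
\end{prop}

\begin{proof}
The first column of $\gamma$ gives $\h X=zX$. The formula for $\h X_\xi$ is the Leibniz rule,
and implies $\h g=z^2g$. The proposed $\h Y$ has inner products $z^{-2}(\Ups^2-\Ups^2)$ with
itself, $-1$ with $\h X$, and $\Ups(\xi)-\Ups(\xi)$ with $\h X_\xi$. So it satisfies
\eqref{defY} for $\h X$. Lastly, modulo $X$ we have
$zX_{\h e_j}\equiv\h X_{\h e_j}\equiv\h b_j\equiv b_i{S^i}_j\equiv X_{e_i}{S^i}_j$, which gives
$\h e_j$.
\end{proof}

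\begin{proof}[Proof of Theorem \ref{main}\,\textup{(i)}]
For $\xi=\partial_\nu$, the coefficients in \eqref{leibniz} are the columns of $\bar C(z)$.
For $\xi=\h e_j$ they are the columns of $C(z)\sS$. By \eqref{frames} this says
\[
b\gamma\,\h u=bu\,\bar C(z),\qquad b\gamma\,\h u_1=bu_1\,C(z)\sS .
\]
Cancelling $b$ gives the laws of the dressing fields in \eqref{master}. Applying
\eqref{change} to these two changes of frame gives the laws of the composite fields.

Now pass from $X$ to $zz'X$ by way of $z'X$. The changes of frame compose, so
$\bar C(zz')=\bar C(z')\bar C'(z)$, where $\bar C'(z)$ is formed with $z'^2g$ in place of $g$.
This divides the $(1,3)$ and $(2,3)$ blocks by $z'^2$, so
$\bar C'(z)=\bar Z'^{-1}\bar C(z)\bar Z'$. Likewise, replacing $e_i$ by $z'^{-1}e_i$ in $C(z)$
divides the $(1,2)$ and $(2,3)$ blocks by $z'$ and the $(1,3)$ block by $z'^2$, which yields
$Z'^{-1}C(z)Z'$. This proves \eqref{cocycle}.
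\end{proof}

\noindent\textbf{NB}: The law \eqref{master} holds for the whole gauge group at once. No
compatibility between the two dressings, or between the Lorentz and Weyl actions, is left to
check.

\section{Tractors from the frame of a scale}\label{tractors}

\subsection{The generalized tractor covariant derivative}

By Proposition \ref{frame}, a scale $X$ determines an isomorphism
\[
\Phi:\RR\oplus T\M\oplus\RR\to E,\qquad \Phi(\rho,\ell,\sigma)=\rho X+X_\ell+\sigma Y .
\]
The composite fields are the fields on $E$ transported by $\Phi$, written in the frame
$(e_i)$ or $(\partial_\mu)$. We can therefore treat $\chi_1$ and $\chi_\lL$ together.

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(ii)}]
The form $g(\ell,\ell')-\rho\sigma'-\sigma\rho'$ is just $\ip{\phi,\phi'}$. So it is gauge
invariant and preserved by $D$.

Define $\sP(\xi,\zeta)$ and $\nabla_\xi\zeta$ as the first two components of
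$\Phi^{-1}(D_\xi X_\zeta)$. By the Leibniz rule, $\sP$ is a tensor and $\nabla$ is a
connection. Then
\begin{equation}\label{structure}
D_\xi X=X_\xi,\qquad
D_\xi X_\zeta=\sP(\xi,\zeta)X+X_{\nabla_\xi\zeta}+g(\xi,\zeta)Y,\qquad
D_\xi Y=X_{\sP(\xi,\cdot)^\sharp}.
\end{equation}
Indeed, differentiating $\ip{X_\zeta,X}=0$ gives the coefficient $g(\xi,\zeta)$.
Differentiating \eqref{defY} shows that $D_\xi Y$ is orthogonal to $Y$ and $X$, and that
$\ip{D_\xi Y,X_\zeta}=\sP(\xi,\zeta)$. Differentiating
$\ip{X_\zeta,X_{\zeta'}}=g(\zeta,\zeta')$ gives $\nabla g=0$.

The equations \eqref{structure} are the three columns of the first matrix in \eqref{shape}.
Its curvature has the blocks
\begin{equation}\label{blocks}
\sff=\sP\wedge\vartheta,\qquad \sT=d\vartheta+\Gamma\wedge\vartheta,\qquad
\sC=d\sP+\sP\wedge\Gamma,\qquad
\sW=R+\vartheta\wedge\sP+\sP^\sharp\wedge\vartheta^\flat,
\end{equation}
where $R=d\Gamma+\Gamma\wedge\Gamma$. The other blocks follow because $D^2$ is skew for
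$\ip{\,,}$.

It remains to make \eqref{master} explicit. Substituting \eqref{leibniz} into the right-hand
side shows that
\begin{equation}\label{convert}
z\,\Phi(\rho,\ell,\sigma)=
\h\Phi\big(\rho-\Ups(\ell)+\half\Ups^2\sigma,\ \ \ell-\sigma\Ups^\sharp,\ \ z^2\sigma\big),
\end{equation}
which is \eqref{lawphi}. Applying $D_\xi$ and the tensor $D^2$ to \eqref{leibniz} gives
\begin{align*}
D_\xi\h X_\zeta&=\Ups(\xi)\h X_\zeta+z\,\Phi\big(\sP(\xi,\zeta)+\xi(\Ups(\zeta)),\ \
\nabla_\xi\zeta+\Ups(\zeta)\xi,\ \ g(\xi,\zeta)\big),\\
D^2\h X&=z\,\Phi(\sff,\sT,0),\\
D^2\h X_\zeta&=z\,\Phi\big(\sC(\zeta)+\Ups(\zeta)\sff,\ \ \sW\zeta+\Ups(\zeta)\sT,\ \ g(\sT,\zeta)\big).
\end{align*}
Convert the right-hand sides with \eqref{convert}. The first two components are then
$(\h\sP(\xi,\zeta),\h\nabla_\xi\zeta)$, $(\h\sff,\h\sT)$ and $(\h\sC(\zeta),\h\sW\zeta)$
respectively. This is \eqref{lawconn}--\eqref{lawcotton}.
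\end{proof}

\subsection{The tractor bundle and the normal case}\label{normal}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(iii)}]
Global scales exist, by a partition of unity. Since $zX$ has metric $z^2g$, they correspond
bijectively to the metrics of one conformal class. Put $\kappa=-\ell^\flat$ and $\tau=-\rho$,
and recall that $\h\ell$ is lowered with $z^2g$. Then \eqref{lawphi} becomes
\eqref{tractorlaw}, and $\ip{\phi,\phi}$ becomes $2\sigma\tau+\kappa(\kappa^\sharp)$. So we
have a well defined isometry $E\to\T$. By \eqref{structure},
\[
D_\xi\Phi(\rho,\ell,\sigma)=\Phi\big(\xi(\rho)+\sP(\xi,\ell),\ \
\nabla_\xi\ell+\rho\,\xi+\sigma\sP(\xi,\cdot)^\sharp,\ \ \xi(\sigma)+g(\xi,\ell)\big),
\]
and the same substitution turns this into \eqref{tractorconn}.

Suppose now that $\varpi$ is normal and $n\geq3$. As $\Theta=0$, both $\bar\Omega$ and $u$ are
block upper triangular, and $u$ has diagonal $(1,e,1)$. Hence $u^{-1}\bar\Omega u$ has $\sT=0$
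and $\sW=e^{-1}We$. By \eqref{blocks}, $\sT$ is the torsion of the metric connection $\nabla$,
which is thus the Levi-Civita connection. Also
\[
{\sW^\alpha}_{\nu\mu\lambda}={R^\alpha}_{\nu\mu\lambda}
+\delta^\alpha_\mu\sP_{\lambda\nu}-\delta^\alpha_\lambda\sP_{\mu\nu}
+{\sP_\mu}^\alpha g_{\lambda\nu}-{\sP_\lambda}^\alpha g_{\mu\nu}.
\]
By normality the contraction $\alpha=\mu$ vanishes:
\[
\mathrm{Ric}_{\nu\lambda}+(n-2)\sP_{\lambda\nu}+(\tr\sP)\,g_{\lambda\nu}=0 .
\]
A further trace gives $\tr\sP=-\mathrm{Scal}/(2n-2)$, and \eqref{schouten} follows. In
particular $\sP$ is symmetric, so $\sff=0$. The formulas \eqref{blocks} for $\sW$ and $\sC$
are now the definitions of the Weyl tensor and of the Cotton tensor
$\nabla_\mu\sP_{\lambda\nu}-\nabla_\lambda\sP_{\mu\nu}$.
\end{proof}

\subsection{BRST treatment}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(iv)}]
We use the standard device of \cite{MSZ}. With $\tilde d=d+s$ and $\tilde\varpi=\varpi+v$, the
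relations \eqref{brst} are the parts of positive ghost degree of
\[
\tilde d\tilde\varpi+\tilde\varpi^2=\bar\Omega,\qquad
\tilde d\bar\Omega+[\tilde\varpi,\bar\Omega]=0,\qquad
\tilde d\varphi+\tilde\varpi\varphi=D\varphi .
\]
These equations keep their form under any change of frame $m$, with $\tilde\varpi$ replaced by
\[
m^{-1}\tilde\varpi m+m^{-1}\tilde dm=\varpi^m+(m^{-1}vm+m^{-1}sm).
\]
So $\chi^m$ satisfies \eqref{brst} with the ghost $m^{-1}(vm+sm)$. This ghost is the
derivative of $m^{-1}\gamma\,\h m$ at $\gamma=\one$ in the direction $v$. By \eqref{master},
$m^{-1}\gamma\,\h m$ equals $C(z)\sS$ for $m=u_1$ and $\bar C(z)$ for $m=u$. Linearizing with
$z=1+\eps$ and $S=\one+\varsigma$ gives the stated matrices.
\end{proof}

\section{Conclusion}\label{conclusion}

The dressing field $u$ of \cite{AF} is the matrix of the frame $(X,DX,Y)$ in the frame
supplied by a section of the Cartan bundle. This explains both halves of their result. The
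boost and Lorentz symmetries disappear because the dressed frame depends only on the scale
$X$ and on the coordinates. The Weyl symmetry acts in a non-standard way because that frame
contains the \emph{derivative} of $X$, so that the change of frame involves $dz$ as well as
$z$. The cocycle identity only expresses that changes of frame compose.

The general statements \cite[Propositions 1, 2, 4, 5]{AF} were not needed, but they also
follow from the change of frame rule. For fields $\chi$ on a principal $H$-bundle $\cP$, that
rule says that $F_2^*\chi=(F_1^*\chi)^m$ whenever two maps $F_1,F_2$ into $\cP$ are related by
$F_2=F_1m$. Given $w:\cP\to H$, put $F(p)=p\,w(p)$, so that $\chi^w=F^*\chi$. For $k$ and $j$
in subgroups $K$ and $J$ of $H$, the hypotheses $w(pk)=k^{-1}w(p)$ and
$w(pj)=j^{-1}w(p)C_p(j)$ read
\[
F(pk)=F(p),\qquad F(pj)=F(p)\,C_p(j).
\]
The first shows that $\chi^w$ descends to $\cP/K$. The second shows that the pullback of
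$\chi^w$ by the action $\cP\times J\to\cP$ is the $C$-transform of its pullback by the
projection. Restricting this identity to $\cP\times\{j\}$, to $\{p\}\times J$ and to the graph
of a gauge transformation gives the equivariance, the vertical values and the residual gauge
law of $\chi^w$. Ordinary gauge fields are the case $C_p(j)=j$.

\end{document}
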